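\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\vect}[1]{\boldsymbol{#1}}

\title[Cluster expansions for one-dimensional repulsive gases]{Cluster expansions for one-dimensional repulsive gases: exact convergence criteria and the square-root law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study mixtures of particles on $\R$ or $\Z$ with non-negative, translation-invariant pair potentials. We prove a necessary and sufficient criterion for the convergence of the activity expansion of the pressure. For non-overlapping rods it reduces to Jansen's criterion for the multi-species Tonks gas. For finitely many species on $\R$ that repel at short distances, we also determine what happens on the boundary of the domain of convergence. The pressure expansion converges there. The density diverges if the Mayer function has a finite first moment, and it diverges with exponent $1/2$ if the third moment is finite. The corresponding decay exponent $4$ is optimal. For finite range, the absolute values of the Mayer coefficients are asymptotic to $c\,n^{-3/2}R^{-n}$, where $R$ is the radius of convergence. This proves the universality of the repulsive-core singularity on the line. \\

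\noindent \emph{Keywords:} Cluster expansions, Tonks gas, repulsive-core singularity, fixed point equations.
\end{abstract}
\maketitle

\section{Introduction}

This article is about particles of several types that move on a line and repel each other through a pair potential. The simplest example is the gas of non-overlapping rods \cite{tonks}. For a mixture of rods with lengths $\ell_k$ and activities $z_k\geq0$, Jansen \cite{jansen} proved that the activity expansion of the pressure converges absolutely if and only if
\begin{equation}\label{eq:rods}
 \exists a>0:\quad \sum_k z_k e^{a\ell_k}\leq a .
\end{equation}
On $\Z$, with $\ell_k=k$, her criterion is
\begin{equation}\label{eq:rods-discrete}
 \exists a>0:\quad \sum_k z_k e^{ak}\leq e^a-1 .
\end{equation}
Her proofs rely on the exact solution of the model. Our aim is to remove the restriction to hard rods, which raises three problems.

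The first is to find the criterion. We record a cluster by the potential that it exerts to the right of its rightmost particle, which we call its \emph{shadow}. The number $a$ is then replaced by a measure $\mu$ on shadows, and the expansion converges absolutely if and only if
\begin{equation}\label{eq:criterion}
 \exists \text{ a finite measure }\mu:\quad \sum_k z_k\,\delta_{\phi_k}*\exp_*(J_k\mu)\leq\mu
\end{equation}
(Theorem~\ref{thm:criterion}; see Theorem~\ref{thm:discrete} for $\Z$). Here $\phi_k$ is the shadow of one particle and $J_k$ is an explicit linear map. All clusters of hard rods have the same shadow, and \eqref{eq:criterion} then becomes \eqref{eq:rods}.

The second problem is the boundary of the domain. For rods, equality is allowed in \eqref{eq:rods}, while the expansions of the densities in general need a strict inequality \cite{jansen}. We prove the same dichotomy for finitely many species that repel at short distances and whose Mayer function has a finite first moment (Theorem~\ref{thm:boundary}).

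The third problem is the nature of the singularity. For repulsive gases the Mayer coefficients alternate in sign, so the series is limited by a singularity at a negative activity \cite{groeneveld}. Poland \cite{poland}, Baram and Luban \cite{baram-luban} and Lai and Fisher \cite{lai-fisher} proposed that its exponent depends only on the dimension. On the line it should then be the square root of the Tonks gas. A square root is what results when exactly two eigenvalues of a transfer operator merge in a non-degenerate way \cite{fisher80}. At negative activity, however, that operator is neither positive nor self-adjoint, and we know of no earlier proof that excludes other behavior for general repulsive potentials. We prove the square-root law when the Mayer function has a finite third moment (Theorem~\ref{thm:exponent}), and obtain the asymptotics of the coefficients for finite range (Theorem~\ref{thm:asymptotics}). We also show that the law fails for a hard core with a tail that decays more slowly than $r^{-4}$ (Theorem~\ref{thm:sharp}).

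Other characterizations of the domain of convergence are known. For lattice gases it is described by the positivity of partition functions at negative activity \cite{scott-sokal}. This can be checked in linear time on chordal graphs \cite{achlioptas-zampetakis}, and it is approached by the hierarchy of sufficient conditions in \cite{hierarchy}. Closest to \eqref{eq:criterion} is a theorem of Jansen and Kolesnikov \cite{jansen-kolesnikov}: for non-negative potentials on any space, the expansions of the correlation functions converge if and only if an infinite system of Kirkwood--Salsburg inequalities has a solution. These characterizations do not by themselves settle the second and third problems. What we gain from \eqref{eq:criterion} is that its iteration loses memory, because distant particles contribute little to a shadow.

Our starting point is the classical depth-first decomposition of connected graphs (see \cite{gessel-wang}), applied at the rightmost particle. The last step of the proof for finite range follows the pattern of the Drmota--Lalley--Woods theorem on positive systems of equations \cite[Section VII.6]{flajolet-sedgewick}. The main work lies in between: we show that the second moment of the cluster size is comparable to the cube of the first moment.

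The results are stated in Section~\ref{sec:results}. Section~\ref{sec:fixed-point} derives the fixed point equation and the criteria, and Section~\ref{sec:moments} contains the moment estimates. Sections~\ref{sec:boundary} to~\ref{sec:sharp} prove the remaining theorems.

\section{Model and results}\label{sec:results}

\subsection{Continuous system}

Let $S$ be a countable set of types, with activities $\vect z=(z_k)_{k\in S}$, $z_k\geq0$. For $k,j\in S$ let $v_{kj}:[0,\infty)\to[0,\infty]$ be right-continuous. The value $v_{kj}(r)$ is the energy of a particle of type $k$ at distance $r$ to the right of a particle of type $j$. We write $K_{kj}=1-e^{-v_{kj}}$ for the absolute value of the Mayer function.

A particle is a point $x=(q,k)\in\R\times S$. Expressions such as $x<0$ or $|x-y|$ refer to positions. Let $K$ be the symmetric function with $K((q,k),(q',j))=K_{kj}(q-q')$ for $q>q'$, and $K=1$ for $q=q'$. Let $\lambda$ be the product of Lebesgue measure and the weights $z_k$, and put $x_k=(0,k)$. Define
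\begin{align*}
 U(y_1,\ldots,y_n)&=(-1)^{n-1}\sum_{G}\ \prod_{\{i,j\}\in E(G)}\bigl(-K(y_i,y_j)\bigr),\\
 b_n&=\frac1{n!}\sum_k z_k\int U(x_k,y_2,\ldots,y_n)\,\lambda(\dd y_2)\cdots\lambda(\dd y_n),
\end{align*}
where $G$ runs over the connected graphs on $\{1,\ldots,n\}$. The Mayer expansion of the pressure is $p(t\vect z)=\sum_n(-1)^{n-1}b_nt^n$ \cite[Chapter 4]{ruelle}. Put
\[
 F(t)=\sum_{n\geq1}b_nt^n,\qquad \rho(t)=\sum_{n\geq1}nb_nt^n,\qquad \chi(t)=\sum_{n\geq1}n^2b_nt^n ,
\]
and let $R$ be the radius of convergence of these series. Since $U\geq0$, the expansion of the pressure converges absolutely at $\vect z$ if and only if $F(1)<\infty$. If $S$ is finite, the expansions of the densities $z_k\,\partial p/\partial z_k$ all converge absolutely if and only if $\rho(1)<\infty$.

Let $\mathcal H$ be the space of functions $\phi:[0,\infty)\times S\to[0,\infty]$ that are right-continuous in the first variable, with the $\sigma$-algebra generated by the evaluations. The \emph{shadow} of a finite configuration $Y$ in $(-\infty,0]\times S$ is
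\[
 \phi_Y(r,k)=\sum_{(q,j)\in Y}v_{kj}(r-q).
\]
We write $\phi_k$ for the shadow of $x_k$. The shift $(\tau_s\phi)(r,k)=\phi(r+s,k)$ is jointly measurable in $(s,\phi)$. Addition in $\mathcal H$ defines a convolution of measures, and we put $\exp_*(\xi)=\sum_{m\geq0}\xi^{*m}/m!$, with $\xi^{*0}=\delta_0$. Writing $\mu(H)=\int H\,\dd\mu$, we define
\begin{align}
 (J_k\mu)(H)&=\int_0^\infty\dd s\int\mu(\dd\phi)\,\bigl(1-e^{-\phi(s,k)}\bigr)H(\tau_s\phi),\label{eq:J}\\
 \Phi(\mu)&=\sum_kz_k\,\delta_{\phi_k}*\exp_*(J_k\mu).\label{eq:Phi}
\end{align}

\begin{theorem}\label{thm:criterion}
The activity expansion of the pressure converges absolutely at $\vect z$ if and only if there is a finite measure $\mu$ on $\mathcal H$ with $\Phi(\mu)\leq\mu$. In that case there is a smallest such measure. It is the image under $Y\mapsto\phi_Y$ of a measure on configurations with rightmost particle at $0$, it solves $\Phi(\mu)=\mu$, and its total mass is $F(1)=-p(-\vect z)$.
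\end{theorem}

The proof is in Section~\ref{sec:fixed-point}.

\begin{example}
Locate hard rods by their right end points, so that $v_{kj}(r)=\infty$ for $r<\ell_k$ and $v_{kj}(r)=0$ otherwise. All configurations with rightmost particle at $0$ have the same shadow $\phi$, and $\Phi(a\delta_\phi)=\bigl(\sum_kz_ke^{a\ell_k}\bigr)\delta_\phi$. We recover \eqref{eq:rods} for arbitrary lengths.
\end{example}

For a potential of infinite range the shadow may determine the whole cluster, in which case Theorem~\ref{thm:criterion} is only a reformulation. The next results extract information from it in that case too. We assume
\begin{equation}\label{eq:A}\tag{A}
 S\text{ is finite},\qquad z_k>0,\quad v_{kj}(0)>0,\quad\int_0^\infty K_{kj}(r)\,\dd r<\infty\quad(k,j\in S).
\end{equation}
No hard core, monotonicity or smallness of the potential is required.

\begin{theorem}\label{thm:boundary}
Assume \eqref{eq:A}. Then $0<R<\infty$ and $F(R)<\infty$. If in addition $\int_0^\infty rK_{kj}(r)\,\dd r<\infty$ for all $k,j$, then $\rho(R)=\infty$. In that case the expansions of the densities converge absolutely at $\vect z$ if and only if $\Phi(\mu)\leq\theta\mu$ for some finite measure $\mu$ and some $\theta\in(0,1)$.
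\end{theorem}

\begin{theorem}\label{thm:exponent}
Assume \eqref{eq:A} and $\int_0^\infty r^3K_{kj}(r)\,\dd r<\infty$ for all $k,j$. Then there are $c,C>0$ such that
\[
 \frac{c}{\sqrt{R-t}}\leq\rho(t)\leq\frac{C}{\sqrt{R-t}}\qquad(R/2\leq t<R).
\]
The upper bound holds under \eqref{eq:A} alone.
\end{theorem}

Both theorems are proven in Section~\ref{sec:boundary}. Finite range allows a more precise statement, proven in Section~\ref{sec:asymptotics}.

\begin{theorem}\label{thm:asymptotics}
Assume \eqref{eq:A} and that the potentials have finite range. Then $R$ is the only singularity of $F$ on $|t|=R$, and near $R$ the function $F$ is a holomorphic function of $\sqrt{1-t/R}$. There is $c>0$ such that
\[
 b_n=c\,n^{-3/2}R^{-n}\bigl(1+O(1/n)\bigr).
\]
\end{theorem}

For rods of length $1$ and $z=1$ one has $b_n=n^{n-1}/n!$, and the last formula is Stirling's. In Section~\ref{sec:sharp} we show that the third moment in Theorem~\ref{thm:exponent} cannot be replaced by any lower moment.

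\begin{theorem}\label{thm:sharp}
Consider one species that satisfies \eqref{eq:A} and has a hard core, that is, $K(r)=1$ for small $r$.
\begin{enumerate}
 \item[(a)] If $r^4K(r)\to\infty$ as $r\to\infty$, then $\rho(t)=o\bigl((R-t)^{-1/2}\bigr)$ as $t\nearrow R$.
 \item[(b)] If $\liminf_{r\to\infty}r^\sigma K(r)>0$ for some $\sigma\in(1,4)$, then $\rho(t)=O\bigl((R-t)^{-\gamma}\bigr)$ for every $\gamma>\max(0,1-2/\sigma)$.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not settle the borderline case $K(r)\asymp r^{-4}$, we have no matching lower bound in (b), and we do not claim that the first moment condition in Theorem~\ref{thm:boundary} is optimal. The virial expansion, also treated in \cite{jansen}, is not studied here.
\end{remark}

\subsection{Discrete system}

Now let the positions be in $\Z$, with at most one particle per site, and let $v_{kj}(r)\in[0,\infty]$, $r\in\N=\{1,2,\ldots\}$, be arbitrary. Lebesgue measure is replaced by counting measure, shadows are functions on $\N\times S$, and the integral over $s$ in \eqref{eq:J} becomes a sum over $s\in\N$. The map $\Phi$ is again given by \eqref{eq:Phi}.

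\begin{theorem}\label{thm:discrete}
On $\Z$, the activity expansion of the pressure converges absolutely at $\vect z$ if and only if there is a finite measure $\mu$ with
\[
 \sum_{m\geq1}\frac1m\,\Phi(\mu)^{*m}\leq\mu .
\]
In that case there is a smallest such measure. It is carried by the shadows of configurations with rightmost position $0$, it gives equality, and its total mass is $F(1)$.
\end{theorem}

For rods of lengths $\ell_k=k$ the criterion reads $-\log(1-\sum_kz_ke^{(k-1)a})\leq a$, which is \eqref{eq:rods-discrete}. For finitely many species with pure exclusion of finite range there are finitely many shadows, so the criterion is a finite system of inequalities.

\begin{example}
Take two species and forbid unlike particles on neighboring sites. There are three shadows. The expansion converges if and only if there are $a_1,a_2,a_3\geq0$ such that $u_1=z_1e^{a_2+a_3}$ and $u_2=z_2e^{a_1+a_3}$ satisfy
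\[
 1-u_1\geq e^{-a_1},\qquad 1-u_2\geq e^{-a_2},\qquad 1-u_1-u_2\geq e^{-a_3}(1-u_1)(1-u_2).
\]
\end{example}

\section{A fixed point equation for clusters}\label{sec:fixed-point}

\subsection{Connected graphs}

Configurations are finite multisets, and $+$ denotes their union. This defines $*$ and $\exp_*$ for measures on configurations. A \emph{test particle} $x$ is specified by any measurable function $K(x,\cdot)$ with values in $[0,1]$. Put
\[
 K(x;Y)=1-\prod_{y\in Y}\bigl(1-K(x,y)\bigr).
\]
The merged particle $x\vee y$ is defined by $1-K(x\vee y,\cdot)=(1-K(x,\cdot))(1-K(y,\cdot))$. We use three standard identities (see \cite{ruelle,scott-sokal}):
\begin{align}
 U(x+Y)&=\sum_{\{Y_1,\ldots,Y_m\}}\ \prod_{i=1}^mK(x;Y_i)\,U(Y_i),\label{eq:U1}\\
 \frac{\partial U(x+y+Y)}{\partial K(x,y)}&=U\bigl((x\vee y)+Y\bigr),\label{eq:U2}\\
 U(x+y+Y)&=\sum_{Y_1+Y_2=Y}U(x+Y_1)U(y+Y_2)-\bigl(1-K(x,y)\bigr)U\bigl((x\vee y)+Y\bigr).\label{eq:U3}
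\end{align}
The sums run over set partitions and ordered splittings of the labels of $Y$. For \eqref{eq:U1}, delete $x$ and sum over the connected components that remain. For \eqref{eq:U2}, contract the edge $xy$. For \eqref{eq:U3}, take the graphs in which every vertex is connected to $x$ or $y$, and sort them by whether they have one or two components.

By \eqref{eq:U1} and induction, $U\geq0$, and $U$ is at most the sum over spanning trees of the product of the edge weights $K$. By \eqref{eq:U2}, $U$ is increasing in $K$.

For a $\sigma$-finite measure $w$ on particles, define measures on configurations by
\[
 \nu_w(H)=\sum_{n\geq1}\frac1{n!}\int U(Y)H(Y)\,w^n(\dd Y),\qquad
 \Pi^w_x(H)=\sum_{n\geq0}\frac1{n!}\int U(x+Y)H(Y)\,w^n(\dd Y).
\]
We call configurations weighted in this way \emph{clusters}. Eq.~\eqref{eq:U1} says that
\begin{equation}\label{eq:exp}
 \Pi^w_x=\exp_*\bigl(K(x;\cdot)\,\nu_w\bigr).
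\end{equation}
The total mass of $\Pi_x^w$ is therefore $T_w(x):=e^{W_w(x)}$, where $W_w(x):=\nu_w(K(x;\cdot))$. By the symmetry of $U$,
\begin{equation}\label{eq:mark}
 \int\sum_{y\in Y}H(y,Y)\,\nu_w(\dd Y)=\int\Pi_y^w\bigl(H(y,y+\cdot)\bigr)\,w(\dd y).
\end{equation}
These identities hold in $[0,\infty]$ for $H\geq0$.

\subsection{The convergence criteria}

Let $\lambda_-$ and $\lambda_+$ be the restrictions of $\lambda$ to negative and positive positions. Let $\tau_sY$ be the configuration $Y$ moved to the left by $s$.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The clusters with rightmost particle at $0$ are described by
\[
 \mu_t:=t\sum_kz_k\,\delta_{x_k}*\Pi_{x_k}^{t\lambda_-}.
\]
The $n$-particle part of $\mu_t$ has mass $b_nt^n$. To see this, split the integral defining $b_n$ according to which of the $n$ particles is rightmost, and translate that particle to $0$. Translation invariance also gives $\nu_{t\lambda_-}(H)=\int_0^\infty\mu_t(H\circ\tau_s)\,\dd s$. Thus $K(x_k;\cdot)\,\nu_{t\lambda_-}=J_k\mu_t$, where for measures on configurations we put
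\[
 (J_k\mu)(H)=\int_0^\infty\dd s\int\mu(\dd Y)\,K((s,k);Y)\,H(\tau_sY).
\]
By \eqref{eq:exp},
\begin{equation}\label{eq:fixed}
 \mu_t=t\sum_kz_k\,\delta_{x_k}*\exp_*(J_k\mu_t).
\end{equation}
We call the clusters supplied by the factors $J_k\mu_t$ the \emph{blocks} of the decomposition.

The map $Y\mapsto\phi_Y$ is additive and commutes with $\tau_s$, and $K((s,k);Y)=1-e^{-\phi_Y(s,k)}$. Hence the image $\bar\mu$ of $\mu_1$ on $\mathcal H$ solves $\Phi(\bar\mu)=\bar\mu$ and has mass $F(1)$. This proves that the criterion is necessary.

Conversely, let $\Phi(\mu)\leq\mu$. Let $\bar\mu_{\leq n}$ be the contribution to $\bar\mu$ of clusters with at most $n$ particles. The blocks of a cluster have fewer particles than the cluster, so $\bar\mu_{\leq n+1}\leq\Phi(\bar\mu_{\leq n})$. Since $\bar\mu_{\leq0}=0$ and $\Phi$ is increasing, induction gives $\bar\mu_{\leq n}\leq\mu$ for all $n$. Therefore $\bar\mu\leq\mu$.
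\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
Regard the activities $w(x)$ of finitely many particles $x\leq0$ as formal variables, and let $w_-$ be the restriction of $w$ to $x<0$. By Mayer's formula, the partition function at activity $-w$ is $Z(w)=\exp(-\nu_w(1))$. The site $0$ holds at most one particle, so
\[
 \frac{Z(w)}{Z(w_-)}=1-\sum_kw(x_k)\frac{Z\bigl((1-K(x_k,\cdot))w_-\bigr)}{Z(w_-)}=1-\sum_kw(x_k)\,e^{W_{w_-}(x_k)} .
\]
Minus the logarithm of the left-hand side is the generating function of the clusters with rightmost position $0$. Let $\mu_1$ be the restriction of $\nu_\lambda$ to these clusters. By translation invariance it has mass $F(1)$. Monomials in $w$ correspond to configurations, so comparing coefficients gives
\[
 \mu_1=\sum_{m\geq1}\frac1m\Bigl(\sum_kz_k\,\delta_{x_k}*\exp_*(J_k\mu_1)\Bigr)^{*m}.
\]
The last two paragraphs of the previous proof now apply with $\sum_m\Phi(\cdot)^{*m}/m$ in place of $\Phi$.
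\end{proof}

\section{Moments of the cluster size}\label{sec:moments}

From now on we work on $\R$ and assume \eqref{eq:A}. After rescaling $t$ we have $\sum_kz_k=1$. Choose $\kappa\in(0,1)$, $\delta>0$ and an integrable function $\bar K$ such that
\[
 \kappa\,\mathbf 1_{[0,\delta]}\leq K_{kj}\leq\bar K\qquad(k,j\in S).
\]
Put $\beta=\kappa\delta$ and $t_0=(4e\int_0^\infty\bar K)^{-1}$. The tree bound gives $b_n\leq n^{n-2}(2\int\bar K)^{n-1}/n!$, so $R\geq2t_0$. Taking total masses in \eqref{eq:fixed} gives $F(t)\geq te^{\beta F(t)}$ for $0<t<R$. Consequently
\begin{equation}\label{eq:apriori}
 2t_0\leq R\leq\frac1{e\beta},\qquad F(R)\leq\frac{2}{t_0\beta^2}.
\end{equation}

To treat the first and third moment conditions together, we fix $M\in[1,\infty]$ and put
\[
 \omega(u)=\min(1+u,M),\qquad\eps_D=\int_D^\infty(1+r)\,\omega(r)^2\,\bar K(r)\,\dd r .
\]
In this section $C$ denotes constants that depend only on $\vect z,\kappa,\delta,\bar K$ and $M$. Constants $C_D$ may also depend on $D$.

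\begin{prop}\label{prop:cubic}
Let $t_0\leq t<R$.
\begin{enumerate}
 \item[(a)] We have $\chi(t)\geq\rho(t)\bigl(1+\beta\rho(t)\bigr)^2$.
 \item[(b)] If $\eps_0<\infty$ and $\rho(t)\leq M$, then $\chi(t)\leq C\rho(t)^3$.
\end{enumerate}
\end{prop}

\subsection{The linearized equation}

Let $N(Y)$ be the number of particles of $Y$, and $N_u(Y)$ the number with position in $[-u,0]$. Then $\rho=\mu_t(N)$ and $\chi=\mu_t(N^2)$. On configurations with rightmost particle at $0$, define the kernel $L=L_t$ by
\begin{equation}\label{eq:L}
 (LH)(Y)=t\sum_kz_k\int_0^\infty\dd s\,K((s,k);Y)\int\exp_*(J_k\mu_t)(\dd Y')\,H(x_k+\tau_sY+Y').
\end{equation}
We call $s$ the \emph{step}, and we put $g=\sum_{n\geq0}L^n1$.

A marked particle in \eqref{eq:fixed} is either the rightmost particle or lies in one of the blocks. In the second case we decompose that block again, and so on. This terminates and gives
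\begin{equation}\label{eq:first}
 N\mu_t=\sum_{n\geq0}\mu_tL^n,\qquad\rho=\mu_t(g).
\end{equation}
In the $n$-th term, the distance of the marked particle from $0$ is the sum of the $n$ steps. With two marks, we follow the block containing both until they are no longer in a common block. This gives $N^2\mu_t=\sum_n\zeta L^n$, that is,
\begin{equation}\label{eq:second}
 \chi=\zeta(g),\qquad\zeta:=t\sum_kz_k\,\delta_{x_k}*\exp_*(J_k\mu_t)*\bigl(\delta_\emptyset+J_k(N\mu_t)\bigr)^{*2}.
\end{equation}

Call $H\geq0$ increasing if it does not decrease when particles are added at negative positions. The kernel $L$ preserves this property, and \eqref{eq:fixed} and \eqref{eq:L} show that
\begin{equation}\label{eq:attach}
 (LH)(Y)\geq\beta\,\mu_t(H)\qquad\text{for all $Y$ and all increasing $H$}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:cubic}(a)]
The function $g$ is increasing and $J_k(N\mu_t)$ has mass at least $\beta\rho$. Hence \eqref{eq:second} gives $\chi\geq(1+\beta\rho)^2\mu_t(g)$.
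\end{proof}

The next lemma says that on a half-line the density grows at most linearly with the distance from the end point, uniformly in $t<R$.

\begin{lemma}\label{lem:half}
If $t_0\leq t<R$ and $\rho(t)\leq2M$, then
\[
 \mu_t(N_u)\leq C\omega(u)\quad(u\geq0),\qquad T_{t\lambda_\pm}(y)\leq C\omega(|y|)\quad(\pm y\geq0).
\]
\end{lemma}

\begin{proof}
Put $\alpha_n=\mu_t(L^n1)$. By \eqref{eq:attach}, $\alpha_{n+m+1}\geq\beta\alpha_n\alpha_m$. Thus $(\beta\alpha_n)^j\leq\beta\alpha_{j(n+1)-1}\leq\beta\rho<\infty$ for all $j\geq1$, which forces $\alpha_n\leq1/\beta$.

Since $K\leq1$, the steps in $\dd s$ contribute mass at most $F(t)\,\dd s$ to \eqref{eq:L}. Therefore \eqref{eq:first} and \eqref{eq:apriori} give
\[
 \mu_t(N_u)\leq\sum_{n\geq0}\min\Bigl(\frac1\beta,\ \frac{F(t)^{n+1}u^n}{n!}\Bigr)\leq C(1+u),
\]
where we used the first bound for $n\leq2eF(t)u$ and the second for larger $n$. Also $\mu_t(N_u)\leq\rho\leq2M$. This proves the first claim.

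Translate a cluster counted by $\mu_t(N_u)$ so that its marked particle is at $-u$. We obtain exactly the clusters in $(-\infty,0]$ with a marked particle at $-u$. Hence $\mu_t(N_u)=t\sum_kz_kT_{t\lambda_-}((-u,k))$, which gives the bound for $\lambda_-$. The reflected system satisfies the same assumptions and has the same $b_n$, so the bound holds for $\lambda_+$ too.
\end{proof}

\subsection{Cutting the line}

In the rest of this section we assume $\eps_0<\infty$, $t_0\leq t<R$ and $\rho(t)\leq M$. We drop the index $w$ when $w=t\lambda$. By \eqref{eq:mark} and translation invariance, $\rho=t\sum_kz_kT(x_k)$. A cluster is \emph{crossing} if it has particles on both sides of $0$.

\begin{lemma}\label{lem:cut}
We have $\nu(\text{crossing})\leq\log\rho+C$.
\end{lemma}

\begin{proof}
Divide $\R$ into cells $Q_i=[i\delta/2,(i+1)\delta/2)$. For a cell $Q$, let $N_Q$ be the number of particles with position in $Q$. Let $w_s$ be the measure $t\lambda$ multiplied by $s\in[0,1]$ on $Q$. By \eqref{eq:mark},
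\begin{equation}\label{eq:n}
 n(s):=t\int_QT_{w_s}\,\dd\lambda=\frac{\dd}{\dd s}\,\nu\bigl(s^{N_Q}\mathbf 1_{\{N_Q\geq1\}}\bigr).
\end{equation}
For $x\in Q$, the same identity gives
\begin{equation}\label{eq:riccati}
 \frac{\dd}{\dd s}W_{w_s}(x)=t\int_Q\Pi_y^{w_s}\bigl(K(x;y+\cdot)\bigr)\,\lambda(\dd y)\geq\kappa\,n(s).
\end{equation}
Thus $n'\geq\kappa n^2$. As $n$ is finite on $[0,1]$, it follows that $n(s)\leq1/(\kappa(1-s))$.

We draw two conclusions. First, $1-K(x;Y)\leq(1-\kappa)^{N_Q(Y)}$ for $x\in Q$, so
\[
 \nu(N_Q\geq1)\leq W(x)+\int_0^{1-\kappa}n(s)\,\dd s\leq\log\rho+C.
\]
Second, let $Q'$ be a cell next to $Q$. Then $W_{w_0}(x)\geq\kappa\,\nu(N_{Q'}\geq1,\,N_Q=0)$ for $x\in Q$. Since $n(0)\leq1/\kappa$, we get $\nu(N_{Q'}\geq1,\,N_Q=0)\leq C$.

A cluster that meets $[-D,D]$ but not $Q_0$ must meet some cell intersecting $[-D,D]$ and miss one of its neighbors. Therefore
\begin{equation}\label{eq:window}
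 \nu(\text{meets }[-D,D])\leq\log\rho+C_D .
\end{equation}

It remains to bound the crossing clusters that miss $[-D,D]$. Let $w$ be the restriction of $t\lambda$ to $D<|x|<\Lambda$. Multiply $K$ by $s\in[0,1]$ for pairs on opposite sides of $0$, and let $\Theta(s)$ be the resulting mass of the crossing clusters at activity $w$. We have $\Theta(0)=0$, and $\Theta(s)\leq2\Lambda\rho$ because $U$ is increasing in $K$. By \eqref{eq:U2},
\[
 \Theta'(s)=\int_{x<0}\int_{y>0}K(x,y)\,e^{W^s(x\vee y)}\,w(\dd y)\,w(\dd x),
\]
where $W^s$ is computed with the activity $w$ and the modified interaction.

The crossing clusters contribute at most $\Theta(s)$ to $W^s(x\vee y)$. By \eqref{eq:mark} and Lemma~\ref{lem:half}, the clusters to the left of $0$ contribute at most
\[
 W_{t\lambda_-}(x)+t\int K(y,x')\,T_{t\lambda_-}(x')\,\lambda_-(\dd x')\leq\log\omega(|x|)+C.
\]
Likewise the clusters to the right contribute at most $\log\omega(|y|)+C$. Hence $\Theta'\leq C\eps_De^\Theta$, and so $1-e^{-\Theta(1)}\leq C\eps_D$. Fix $D$ so large that the right-hand side is at most $1/2$, let $\Lambda\to\infty$, and add \eqref{eq:window}.
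\end{proof}

\begin{lemma}\label{lem:g}
There is a constant $C_0$, independent of $D$, with the following property. For $D>0$ put
\[
 V(u)=C_0\int_{D+u}^\infty\omega(r)\bar K(r)\,\dd r,\qquad V(Y)=\sum_{y\in Y}V(|y|).
\]
Then $\beta\rho\leq g(Y)\leq C_D\,\rho\,e^{V(Y)}$ for every $Y$ with rightmost particle at $0$.
\end{lemma}

\begin{proof}
The lower bound follows from $g\geq Lg$, \eqref{eq:attach} and \eqref{eq:first}.

Let $o$ be a test particle at position $0$ with $K(o,x)=K(x;Y)\mathbf 1_{\{x>0\}}$. Given a cluster containing $o$, apply \eqref{eq:U1} at its rightmost particle, pass to the block containing $o$, and repeat until $o$ is rightmost. The last block is $o$ alone, because $o$ does not interact with particles to its left. For $x>0$ we have $K(x;o+Y')=K(x;Y+Y')$. So the terms with $n$ repetitions add up to $(L^n1)(Y)$, and
\[
 g(Y)=T(o)=e^{W(o)}.
\]
Clusters to the left of $0$ do not contribute to $W(o)$. Therefore, by \eqref{eq:mark},
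\[
 W(o)\leq\nu(\text{crossing})+t\int K(x;Y)\,T_{t\lambda_+}(x)\,\lambda_+(\dd x).
\]
By Lemma~\ref{lem:half}, the positions $x\leq D$ contribute at most $C_D$ to the last term. For $x>D$ we use $K(x;Y)\leq\sum_{y\in Y}\bar K(|x|+|y|)$ and obtain at most $V(Y)$, for a suitable $C_0$. Lemma~\ref{lem:cut} completes the proof.
\end{proof}

\subsection{Raising the activity near the end point}

The factor $e^{V(Y)}$ amounts to a larger activity near the end point of the half-line. We show that this changes the relevant quantities only by bounded factors. The function $V$ decreases to $0$, and its definition gives
\begin{equation}\label{eq:V}
 V(0)+\int_0^\infty V(u)\omega(u)\,\dd u+\int_0^\infty(1+u)\,\omega(u)\,|V'(u)|\,\dd u\leq3C_0\eps_D .
\end{equation}

\begin{lemma}\label{lem:harnack}
There is $D$, depending only on $\vect z,\kappa,\delta,\bar K,M$, such that for $w(\dd y)=te^{V(|y|)}\lambda_-(\dd y)$ and all $k$,
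\[
 T_w(x_k)\leq C,\qquad1+\nu_w\bigl(K(x_k;\cdot)N\bigr)\leq C\rho .
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} We claim that for any measures $w',w''$,
\begin{equation}\label{eq:perturb}
 \eta:=\int T_{w'}\,\dd w''<1\quad\Longrightarrow\quad T_{w'+w''}\leq\frac{T_{w'}}{1-\eta}.
\end{equation}
Expand $\nu_{w'+sw''}$ in powers of $s$, and let $\Theta(s)$ be the total mass of the terms of positive degree. This is a power series with coefficients in $[0,\infty]$. Coefficient by coefficient, we have $W_{w'+sw''}\leq W_{w'}+\Theta(s)$ and therefore
\[
 \Theta'(s)=\int T_{w'+sw''}\,\dd w''\leq\eta e^{\Theta(s)}.
\]
By induction on the degree, the coefficients of $\Theta$ are at most those of $-\log(1-\eta s)$. This proves \eqref{eq:perturb}.

Now let $w_s=te^{sV}\lambda_-$ for $s\in[0,1]$. By Lemma~\ref{lem:half}, \eqref{eq:V} and \eqref{eq:perturb}, for all large $D$,
\begin{equation}\label{eq:Tw}
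 T_{w_s}(y)\leq C\omega(|y|)\qquad(y\leq0).
\end{equation}
This contains the first claim. The same bound holds for a slightly larger $t$, because Lemma~\ref{lem:half} only needs $\rho\leq2M$. Hence all moments of $N$ that occur below are finite.

\emph{Step 2.} Fix $s\in[0,1]$ and $u\in[0,\infty]$, and put
\[
 m_u(s)=\mu_t(e^{sV}N_u),\qquad E(x)=\nu_{w_s}\bigl(K(x;\cdot)N_u\bigr),\qquad c_k=tz_ke^{sV(0)}.
\]
In this step $T$ stands for $T_{w_s}$. By \eqref{eq:exp} we have $\Pi_x^{w_s}(N_u)=T(x)E(x)$, so
\begin{equation}\label{eq:m}
 m_u=\sum_kc_kT(x_k)\bigl(1+E(x_k)\bigr),\qquad1+E(x_k)\leq Cm_u .
\end{equation}

Let $y<0$ have type $j$. Moving a cluster to the right within the half-line increases both $V$ and $N_u$. Therefore the clusters whose rightmost particle lies between $y$ and $0$ contribute at most $|y|m_u$ to $E(y)$, and the clusters to the left of $y$ contribute at most $E(x_j)$. Thus
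\begin{equation}\label{eq:E}
 2+E(y)\leq C(1+|y|)\,m_u .
\end{equation}

Let $\Pi_{x,y}$ be defined like $\Pi_x^{w_s}$, with $U(x+y+Y)$ in place of $U(x+Y)$. By \eqref{eq:U3} its mass is
\begin{equation}\label{eq:G}
 G(x,y)=T(x)T(y)-\bigl(1-K(x,y)\bigr)T(x\vee y).
\end{equation}
Using \eqref{eq:U3} again, together with $E(x\vee y)\geq E(y)$, we obtain
\begin{align*}
 \Pi_{x,y}(N_u)&=T(x)T(y)\bigl(E(x)+E(y)\bigr)-\bigl(1-K(x,y)\bigr)T(x\vee y)E(x\vee y)\\
 &\leq T(x)T(y)E(x)+G(x,y)E(y).
\end{align*}
In $m_u'(s)=\mu_t(e^{sV}VN_u)$ we write $V$ as a sum over the particles and separate the rightmost one. With \eqref{eq:m} and \eqref{eq:E} this yields
\begin{align*}
 m_u'&\leq V(0)m_u+\sum_kc_k\int V(|y|)\bigl(2G(x_k,y)+\Pi_{x_k,y}(N_u)\bigr)\,w_s(\dd y)\\
 &\leq m_u\Bigl(V(0)+\int VT\,\dd w_s+C\sum_kc_k\int(1+|y|)V(|y|)\,G(x_k,y)\,w_s(\dd y)\Bigr).
\end{align*}
To bound the last term, note that
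\[
 (1+|y|)V(|y|)\leq\int_{|y|}^\infty(1+r)|V'(r)|\,\dd r,\qquad\sum_kc_k\int_{|y|\leq r}G(x_k,y)\,w_s(\dd y)\leq m_r .
\]
Put $B(s)=\sup_{r<\infty}m_r(s)/\omega(r)$. Then \eqref{eq:V} and \eqref{eq:Tw} give
\begin{equation}\label{eq:gronwall}
 (\log m_u)'(s)\leq C_1\eps_D\bigl(1+B(s)\bigr)\qquad(0\leq u\leq\infty),
\end{equation}
with $C_1$ independent of $D$.

\emph{Step 3.} By Lemma~\ref{lem:half}, $B(0)\leq C_2$, with $C_2$ independent of $D$. The function $B$ is continuous, because $0\leq m_r'\leq V(0)\mu_t(e^VN^2)<\infty$ for all $r$. Take $D$ so large that $C_1\eps_D(1+2C_2)<\log2$. By \eqref{eq:gronwall}, there can be no first $s\in[0,1]$ with $B(s)=2C_2$. So $B<2C_2$ on $[0,1]$, and \eqref{eq:gronwall} with $u=\infty$ gives $m_\infty(1)\leq2m_\infty(0)=2\rho$. The second claim now follows from \eqref{eq:m}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cubic}(b)]
Take $D$ and $w$ from Lemma~\ref{lem:harnack}. By \eqref{eq:second} and Lemma~\ref{lem:g},
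\[
 \chi\leq C\rho\,\zeta(e^V)=C\rho\,te^{V(0)}\sum_kz_kT_w(x_k)\Bigl(1+\nu_w\bigl(K(x_k;\cdot)N\bigr)\Bigr)^2 .
\]
By Lemma~\ref{lem:harnack}, the right-hand side is at most $C\rho^3$.
\end{proof}

\section{Convergence of the density expansions}\label{sec:boundary}

We begin with potentials that vanish on $[r_0,\infty)$. Let $\mathcal H_0\subset\mathcal H$ be the set of shadows of configurations with rightmost particle at $0$, with the trace $\sigma$-algebra. Let $\mathcal M$ be the Banach space of complex measures on $\mathcal H_0$, with the total variation norm. Since $\|J_k\xi\|\leq r_0\|\xi\|$, the map $\Phi:\mathcal M\to\mathcal M$ is entire.

We now regard $\mu_t$, $L_t$ and $g$ as defined on $\mathcal H_0$. By \eqref{eq:apriori}, $\mu_t$ is a power series in $t$ that converges absolutely in $\mathcal M$ for $|t|\leq R$. It solves $t\Phi(\mu_t)=\mu_t$ there, and the derivative of $t\Phi$ at $\mu_t$ is $\xi\mapsto\xi L_t$. In Lemma~\ref{lem:g} we may take $\bar K=\mathbf 1_{[0,r_0]}$, $M=\infty$ and $D=r_0$. Then $V=0$, so
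\begin{equation}\label{eq:g-finite}
 \beta\rho(t)\leq g\leq C\rho(t)\qquad(t_0\leq t<R).
\end{equation}

\begin{lemma}\label{lem:diverge}
For potentials of finite range, $\rho(R)=\infty$.
\end{lemma}

\begin{proof}
Suppose that $\rho(R)<\infty$. By \eqref{eq:g-finite} and monotone convergence, $1\leq g\leq C$ at $t=R$. Then $L_Rg=g-1\leq(1-1/C)g$, so $\xi\mapsto\xi L_R$ has spectral radius less than $1$. The holomorphic implicit function theorem continues $\mu_t$, and hence $F$, to a neighborhood of $R$. This contradicts Pringsheim's theorem, by which a power series with non-negative coefficients is singular at its radius of convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
The first assertion is \eqref{eq:apriori}. Assume that the first moments are finite, and suppose that $\rho(R)<\infty$. Take $\bar K=\max_{k,j}K_{kj}$ and $M=\rho(R)+1$. Then $\eps_0<\infty$.

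For $r_0>\delta$, replace $v_{kj}$ by $v_{kj}\mathbf 1_{[0,r_0)}$, and mark the quantities of the truncated system with a tilde. This system has the same $\kappa,\delta,\bar K$. So \eqref{eq:apriori} and Proposition~\ref{prop:cubic} apply to it with constants independent of $r_0$.

Since $U$ is increasing in $K$, we have $\tilde\rho(R)\leq M-1$. By Lemma~\ref{lem:diverge}, there is $t_1\in(R,\tilde R)$ with $\tilde\rho(t_1)=M$. On $[R,t_1]$ we have $t\tilde\rho'(t)=\tilde\chi(t)\leq CM^3$. Hence $t_1\geq R+c$, with $c>0$ independent of $r_0$. By \eqref{eq:apriori}, $\tilde F(R+c)\leq2/(t_0\beta^2)$. Letting $r_0\to\infty$ gives $F(R+c)<\infty$, a contradiction. Thus $\rho(R)=\infty$.

It follows that $\rho(1)<\infty$ if and only if $F(1/\theta)<\infty$ for some $\theta\in(0,1)$. Theorem~\ref{thm:criterion}, applied to the activities $\vect z/\theta$, gives the last assertion.
\end{proof}

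\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
We have
\[
 -\frac{\dd}{\dd t}\,\rho(t)^{-2}=\frac{2\chi(t)}{t\rho(t)^3}.
\]
By Proposition~\ref{prop:cubic}(a), the right-hand side is at least $2\beta^2/R$. Integration from $t$ to $R$ gives the upper bound on $\rho$. If the third moments are finite, Proposition~\ref{prop:cubic}(b) applies with $M=\infty$, so the right-hand side is also bounded above on $[R/2,R)$. Since $\rho(R)^{-2}=0$ by Theorem~\ref{thm:boundary}, integration gives the lower bound.
\end{proof}

\section{Asymptotics of the pressure-activity expansion}\label{sec:asymptotics}

Here we prove Theorem~\ref{thm:asymptotics}. We keep the finite-range setting from the beginning of Section~\ref{sec:boundary} and write $L=L_R$. Fix an integer $n_0\geq2r_0/\delta$.

\begin{lemma}\label{lem:gap}
There are a function $h$ on $\mathcal H_0$, bounded above and below by positive constants, a finite measure $\pi$, and $\theta<1$ such that $Lh=h$, $\pi L=\pi$, $\pi(h)=1$ and
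\[
 \|\xi L^n-\xi(h)\pi\|\leq C\theta^n\|\xi\|\qquad(\xi\in\mathcal M).
\]
\end{lemma}

\begin{proof}
For $t<R$ close to $R$, \eqref{eq:g-finite} and $L_tg=g-1$ give
\[
 \frac\beta C\Bigl(1-\frac1{\beta\rho(t)}\Bigr)^n\leq L_t^n1\leq\frac C\beta .
\]
Letting $t\nearrow R$ and using Lemma~\ref{lem:diverge}, we get $\beta/C\leq L^n1\leq C/\beta$ for all $n$. By Fatou's lemma, $h_0=\limsup_nL^n1$ satisfies $Lh_0\geq h_0$. The increasing limit $h=\lim_nL^nh_0$ is bounded above and below, and $Lh=h$.

In $L^{n_0}(\phi,\cdot)$, restrict all steps to $[\delta/2,\delta]$ and replace each factor $K((s,k);Y)$ of \eqref{eq:L} by $\kappa$. The initial shadow is shifted by at least $r_0$ and therefore disappears. Hence $L^{n_0}(\phi,\cdot)\geq\pi_0$ for a non-zero measure $\pi_0$ that does not depend on $\phi$.

The Markov kernel $h(\phi)^{-1}L(\phi,\dd\phi')h(\phi')$ thus has a power that is bounded below by a fixed non-zero measure. By Doeblin's theorem \cite[Theorem 16.0.2]{meyn-tweedie}, its powers converge to an invariant probability measure, geometrically fast in total variation and uniformly in $\phi$. Writing this measure as $h\pi$ proves the lemma.
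\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotics}]
\emph{The point $t=R$.} By Lemma~\ref{lem:gap}, the operator $\xi\mapsto\xi L-\xi$ has kernel $\C\pi$ and range $\{\xi:\xi(h)=0\}$. Consider
\[
 \Psi(t,\xi)=\bigl(t\Phi(\xi)-\xi,\ \xi(1)\bigr).
\]
Its derivative at $(R,\mu_R)$ is $(\dot t,\dot\xi)\mapsto(\dot t\mu_R/R+\dot\xi L-\dot\xi,\ \dot\xi(1))$. This map is bijective, because $\mu_R(h)>0$ and $\pi(1)>0$. By the inverse function theorem, the solutions of $t\Phi(\xi)=\xi$ near $(R,\mu_R)$ form a holomorphic curve $(t(a),\xi(a))$. The parameter is the mass $a=\xi(1)$, which varies near $a_*=F(R)$.

Differentiate the equation at $a_*$ and integrate against $h$. We find $t'(a_*)=0$, and then $\xi'(a_*)=\pi/\pi(1)$. Differentiating twice gives
\[
 t''(a_*)\,\frac{\mu_R(h)}{R}+R\,\Phi''(\mu_R)\bigl[\xi'(a_*),\xi'(a_*)\bigr](h)=0 .\]
The second term is strictly positive by \eqref{eq:Phi}, so $t''(a_*)<0$.

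For $t$ near $R$ with $|t|\leq R$, the point $(t,\mu_t)$ lies on this curve with $a=F(t)$. Inverting $t(a)$, and using $F(t)<a_*$ for real $t<R$, we obtain a convergent expansion
\begin{equation}\label{eq:puiseux}
 F(t)=a_*-c_1\sqrt{1-t/R}+\sum_{j\geq2}c_j(1-t/R)^{j/2},\qquad c_1>0.
\end{equation}

\emph{The other points of the circle.} Write $\mu_t=\sum_nt^n\mu^{(n)}$ and take $n=n_0+1$. A chain of $n$ particles with successive gaps in $[\delta/2,\delta]$ has $U\geq\kappa^{n-1}$. Extending it by one such gap to the left gives $U\geq\kappa^n$ and does not change its shadow. So there is a measure $\pi_1\neq0$ with $\mu^{(n)}\geq\pi_1$ and $\mu^{(n+1)}\geq\pi_1$. For $|t|=R$ and $t\neq R$, it follows that
\[
 |\mu_t|\leq\mu_R-c\,\pi_1,\qquad c=R^n\bigl(1+R-|1+t|\bigr)>0 .
\]
Insert this into \eqref{eq:L} and keep the gain from the linear term of $\exp_*$. The result is
\[
 |L_t|h\leq Lh-R\beta^2c\,\pi_1(1)\inf h\leq\theta'h
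\]
for some $\theta'<1$. Hence $\xi\mapsto\xi L_t$ has spectral radius less than $1$, and the implicit function theorem continues $F$ to a neighborhood of $t$.

By compactness, $F$ is holomorphic in a disk of radius larger than $R$, slit along $[R,\infty)$, and it satisfies \eqref{eq:puiseux} there near $R$. Under these conditions singularity analysis \cite[Theorem VI.4]{flajolet-sedgewick} permits the extraction of coefficients term by term. It gives the claim, with the constant $c_1/(2\Gamma(1/2))$.
\end{proof}

\section{The square-root law fails for slower decay}\label{sec:sharp}

Here we prove Theorem~\ref{thm:sharp}. There is one species, $z=1$, and $K(r)=1$ for $r\leq\delta$. Let $t_0\leq t<R$ and $\nu=\nu_{t\lambda}$, so that $T(x)=\rho/t$. For test particles $A,B$ put
\[
 P(A,B)=\exp\Bigl(-\nu\bigl(K(A;\cdot)K(B;\cdot)\bigr)\Bigr).
\]
Then $T(x\vee y)=T(x)T(y)P(x,y)$. Marking two particles and using \eqref{eq:G}, now at activity $t\lambda$, gives
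\begin{equation}\label{eq:chi-P}
 \chi=\rho+t^2\int_\R G(0,y)\,\dd y\geq\rho^2\int_\R\bigl(1-P(0,y)\bigr)\,\dd y .
\end{equation}
We show that $P$ is small up to distances of order $\rho$, and that a long tail extends this range.

\begin{lemma}\label{lem:triangle}
For all $x,y,y'\in\R$,
\[
 P(x,y)\leq C\,\frac{1+|x-y|}\rho,\qquad P(x,y')\leq C\bigl(P(x,y)+P(y,y')\bigr).
\]
\end{lemma}

\begin{proof}
Let $Q$ be an interval of length at most $\delta$, regarded as a test particle with $K(Q,\cdot)=\mathbf 1_Q$. Because of the hard core, \eqref{eq:riccati} is an equality with $\kappa=1$, so $n'=n^2$. With $e_0=n(0)=\nu(N_Q=1)$, we get $e_0<1$, and \eqref{eq:n} gives
\begin{equation}\label{eq:clique}
 \nu(N_Q\geq1)=-\log(1-e_0)=\log\bigl(1+\rho|Q|\bigr).
\end{equation}
The first equality also holds when the activity is multiplied by $1-K(A,\cdot)$. In that case $e_0$ is replaced by $e_A=\nu\bigl((1-K(A;\cdot))\mathbf 1_{\{N_Q=1\}}\bigr)$. Hence $P(A,Q)=(1-e_0)/(1-e_A)$. Moreover
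\[
 e_0-e_A-e_B+e_{A\vee B}=\nu\bigl(K(A;\cdot)K(B;\cdot)\mathbf 1_{\{N_Q=1\}}\bigr)\geq0,
\]
so $1-e_{A\vee B}\leq(1-e_A)+(1-e_B)$. Keeping only the clusters that meet $Q$ in the definition of $P(A,B)$, we obtain
\begin{equation}\label{eq:triangle}
 P(A,B)\leq\frac{(1-e_0)(1-e_{A\vee B})}{(1-e_A)(1-e_B)}\leq P(A,Q)+P(Q,B).
\end{equation}

Let $Q,Q'$ be adjacent cells of length $\delta/2$, let $y\in Q$, and put $m=\rho\delta/2$. By \eqref{eq:clique},
\[
 P(Q,Q')=\frac{1+2m}{(1+m)^2},\qquad P(y,Q)=\frac1{1+m}.
\]
Applying \eqref{eq:triangle} along a chain of cells gives the first claim.

The non-negative function $K(y;\cdot)-K(Q;\cdot)$ has $\nu$-integral $\log(T(y)/(1+m))\leq C$. Thus $P(A,Q)\leq CP(A,y)$, and \eqref{eq:triangle} gives the second claim.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $0<\eta\leq1$ and $0<u\leq u'$. Suppose that $\eta^2\rho u\geq4$, that $P(0,y)\leq\eta$ for $|y|\leq u$, and that $K(r)\geq(\eta\rho u)^{-2}$ for $r\in[u,2u']$. Then $P(0,y)\leq C\eta$ for $|y|\leq u'$.
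\end{lemma}

\begin{proof}
Fix $b\in[0,u']$ and put $I=[-u,u]$, $I'=b+I$. If $P(x,y)\leq\eta$ for some $x\in I$ and $y\in I'$, then $P(0,b)\leq C\eta$ by Lemma~\ref{lem:triangle}. This covers all $b\leq3u$. So assume that $b>3u$ and that $P>\eta$ on $I\times I'$.

Put $s_1=(\eta\rho u)^{-2}$. For $s\in[0,s_1]$, let $K_s$ be obtained from $K$ by subtracting $s$ for pairs with one particle in $I$ and the other in $I'$. By assumption $K_s\geq0$. Let $\nu^s\leq\nu$, $\Pi^s$ and $T^s$ be the corresponding objects, and let $\Theta(s)$ be the total mass of $\nu-\nu^s$. By \eqref{eq:U2}, for $H\geq0$,
\begin{equation}\label{eq:interpolate}
 (\nu-\nu^s)(H)=t^2\int_0^s\dd s'\int_I\dd x\int_{I'}\dd y\ \Pi^{s'}_{x\vee y}\bigl(H(x+y+\cdot)\bigr).
\end{equation}
In particular $\Theta'(s)=t^2\int_I\int_{I'}T^s(x\vee y)\,\dd y\,\dd x\leq4\rho^2u^2$.

For $x\in I$ and $y\in I'$ we have $K_s(x\vee y;\cdot)\geq K(x\vee y;\cdot)-sN_{I\cup I'}$. Moreover $s\,\nu(N_{I\cup I'})=4s\rho u\leq1$. Therefore, for $0\leq H\leq1$,
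\begin{equation}\label{eq:compare}
 \nu^s\bigl(K_s(x\vee y;\cdot)H\bigr)\geq\nu\bigl(K(x\vee y;\cdot)H\bigr)-\Theta(s)-1 .
\end{equation}
Taking $H=1$ gives $t^2T^s(x\vee y)\geq e^{-\Theta-1}\rho^2\eta$. Thus $(e^\Theta)'\geq(4/e)\rho^2u^2\eta$, and so $\Theta(s_1)\geq\log(1/\eta)$.

By \eqref{eq:exp} and \eqref{eq:compare}, the mean of $1-K(0;\cdot)$ under the probability measure $\Pi^s_{x\vee y}/T^s(x\vee y)$ is
\[
 \exp\Bigl(-\nu^s\bigl(K_s(x\vee y;\cdot)K(0;\cdot)\bigr)\Bigr)\leq e^{\Theta+1}P(0,x)\leq e^{\Theta+1}\eta .
\]
The same bound holds for $1-K(b;\cdot)$. Hence the increasing function $H=K(0;\cdot)K(b;\cdot)$ has mean at least $(1-2\eta e^{\Theta+1})_+$. Inserting it into \eqref{eq:interpolate} yields
\[
 -\log P(0,b)=\nu(H)\geq\int_0^{s_1}\Theta'(s)\bigl(1-2\eta e^{\Theta(s)+1}\bigr)_+\,\dd s\geq\log\frac1\eta-2e .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
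We may assume that $\rho(t)\to\infty$ as $t\nearrow R$, since otherwise both claims are trivial. Fix a small $\eta>0$. By Lemma~\ref{lem:triangle} there is $c>0$ such that, for large $\rho$, we have $P(0,y)\leq\eta$ whenever $|y|\leq u:=c\rho$.

(a) For every fixed $\Lambda>c$ and all large $\rho$, the assumptions of Lemma~\ref{lem:extend} hold with $u'=\Lambda\rho$. If $C\eta\leq1/2$, then \eqref{eq:chi-P} gives $\chi\geq\Lambda\rho^3$. Thus $\chi/\rho^3\to\infty$, and integration as in the proof of Theorem~\ref{thm:exponent} shows that $\rho(t)^{-2}/(R-t)\to\infty$.

(b) Now Lemma~\ref{lem:extend} applies with $u'$ a constant multiple of $(\rho u)^{2/\sigma}$. Define $\gamma_0=1$ and $\gamma_{j+1}=2(1+\gamma_j)/\sigma$. Since $\sigma<4$, this sequence is increasing. Its limit is $2/(\sigma-2)$ if $\sigma>2$, and $\infty$ otherwise.

Fix $j$, choose $\eta$ with $C^j\eta\leq1/2$, and apply Lemma~\ref{lem:extend} $j$ times. For some $c'>0$ and all large $\rho$, we get $P(0,y)\leq1/2$ for $|y|\leq c'\rho^{\gamma_j}$. By \eqref{eq:chi-P}, $t\rho'(t)\geq c'\rho^{2+\gamma_j}$, and integration gives
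\[
 \rho(t)=O\bigl((R-t)^{-1/(1+\gamma_j)}\bigr).
\]
The exponents $1/(1+\gamma_j)$ decrease to $\max(0,1-2/\sigma)$.
\end{proof}

\end{document}
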